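\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\title{Homomorphisms into Specht modules indexed by two-part partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{ex}{Example}

\newcommand{\h}{\mathcal{H}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\bD}{\bar D}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\EHom}{EHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

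\begin{document}
\begin{abstract}
Let $\h$ be a Hecke algebra of $\sym_n$ of quantum characteristic $e<\infty$ over a field of characteristic $p$. We determine $\Hom_\h(S^\mu,S^\la)$ for every partition $\mu$ and every partition $\la$ with at most two parts, when $p=0$ and when $p$ is odd and $n<ep$. The dimension is then at most one. For each fixed $p>0$ we show that the largest dimension of the corresponding space of homomorphisms between Weyl modules is $n^{(1/2+o(1))\log_pn}$. We also show that the dimensions are unbounded in characteristic zero once $\la$ may have three parts.
\end{abstract}
\maketitle

\section{Introduction}
The Specht modules $S^\la$ for the Hecke algebra $\h=\h_{F,q}(\sym_n)$ are easy to construct, but $\Hom_\h(S^\mu,S^\la)$ is known for few families of partitions. For the symmetric groups James settled the case $\la=(n)$ \cite[Theorem 24.4]{James}, and hooks were treated by Loubert \cite{Loubert} and Hudak \cite{Hudak}. An algorithm of Fayers \cite{Fayers} allows individual spaces of homomorphisms between Weyl modules to be computed.

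Suppose that $\la=(\la_1,\la_2)$. Lyle \cite[Section 2.3]{Lyle} gave a classification over $\mathbb C$ under the hypothesis $\mu_1\geq\la_2$, and found that the dimension is at most one. Her proof is a case analysis, of which a sample is printed. In positive characteristic, and under the same hypothesis, Maliakas and Stergiopoulou \cite{MS} gave sufficient conditions for the dimension to be at least one, or at least two. They asked for general results when $\mu_1<\la_2$ \cite[Remarks 3.3]{MS}. Partitions $\mu$ with at most three parts are covered by work on $\GL_3$ \cite{CP,MS2}. Spaces of arbitrarily large dimension were constructed by Dodge \cite{Dodge} and Lyle \cite{Lyle2}, but in their families the number of parts of $\la$ grows.

In this paper we remove the hypothesis $\mu_1\geq\la_2$. The resulting classification, Theorem~\ref{main}, holds in characteristic zero and also in odd characteristic $p$ when $n<ep$. We then show that neither remaining restriction can be dropped from the bound $\dim\leq1$, even if $1$ is replaced by another constant. Theorem~\ref{growth} gives the rate of growth of the largest dimension in characteristic $p$, and Theorem~\ref{three} deals with three parts in characteristic zero. We do not determine the individual dimensions in characteristic $p$ outside the range of Theorem~\ref{main}.

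Section~\ref{Results} contains the notation, the statements and some examples. The proofs are in Section~\ref{Proofs}. They start from Lyle's presentation of $S^\mu$, which we use to study $\Hom_\h(S^\mu,V^{\ot n})$ as a module for quantum $\GL(V)$. In Section~\ref{DJSection} we translate the results to the Specht modules of Dipper and James.

\section{Main results}\label{Results}

\subsection{The Hecke algebras of type $A$}
We use the conventions of \cite{Lyle,Mathas}. Let $F$ be a field of characteristic $p\geq0$, which we may take to be algebraically closed, and let $q\in F^\times$. Put $[a]=1+q+\dots+q^{a-1}$, and write $\gauss ac$ for the Gaussian binomial coefficient. We assume that there is a least $e\geq2$ with $[e]=0$, since otherwise $\h$ is semisimple. Congruences are modulo $e$ unless stated otherwise, and $a'\in\{0,\dots,e-1\}$ is the residue of $a$.

The algebra $\h$ has basis $\{T_w\mid w\in\sym_n\}$, and its generators satisfy $(T_i+1)(T_i-q)=0$. For a composition $\nu$ put $m_\nu=\sum_{w\in\sym_\nu}T_w$ and $M^\nu=m_\nu\h$. For a partition $\mu$, the Specht module $S^\mu$ is the cell module for the Murphy basis, a quotient of $M^\mu$.

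Suppose that $\mu$ has $b=\ell(\mu)$ non-zero parts, and put $\mu_d=0$ for $d>b$. For $1\leq d<b$ and $1\leq t\leq\mu_{d+1}$, let $\nu(d,t)$ be the composition obtained by moving $t$ nodes from row $d+1$ to row $d$. Let $h_{d,t}$ be the sum of the $T_w$ over the minimal right coset representatives of $\sym_{\mu_d}\times\sym_t$ in $\sym_{\mu_d+t}$, acting on the letters of row $d$ and the first $t$ letters of row $d+1$. Then $m_{\nu(d,t)}\mapsto m_\mu h_{d,t}$ defines a homomorphism $M^{\nu(d,t)}\to M^\mu$.

\begin{theorem}[{\cite[Theorem 2.3]{Lyle}}]\label{pres}
The kernel of $M^\mu\to S^\mu$ is generated by the elements $m_\mu h_{d,t}$.
\end{theorem}

Let $\EHom_\h(M^\nu,S^\la)$ be the space of homomorphisms which lift to $M^\la$. Let $\EHom_\h(S^\mu,S^\la)$ consist of the elements of $\EHom_\h(M^\mu,S^\la)$ which factor through $S^\mu$, and set
\[\hd(\mu,\la)=\dim\EHom_\h(S^\mu,S^\la).\]
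By \cite[Corollaries 8.6 and 8.7]{DJ}, this is the dimension of $\Hom(\Delta^\mu,\Delta^\la)$ for the Weyl modules of the $q$-Schur algebra, and $\EHom=\Hom$ if $e\neq2$.

\subsection{Explicit homomorphism spaces}
For $a\geq0$ define integers $\sigma(a)\geq-1$ and $r(a),\rho(a)\in\{0,\dots,e-1\}$ by
\[a+1=e(\sigma(a)+1)+r(a),\qquad \rho(a)=e-1-r(a).\]
Thus $\sigma(a)\geq0$ if and only if $a\geq e-1$, and $\rho(a)=0$ if and only if $a\equiv-2$.

Suppose $b=\ell(\mu)\geq3$. Let $k$ be the largest integer with $0\leq k\leq b-2$ such that $\mu_d\equiv-2$ for all $d\leq k$, and put
\[\gamma=\mu_{k+1},\qquad\tau=\mu_{k+2}+\dots+\mu_b.\]
Say that $\mu$ is \emph{admissible} if $b\geq3$ and
\[\mu_{b-2}\geq e-1,\qquad\mu_3\leq2e-2,\qquad\mu_{k+3}\leq e-1,\qquad\mu_d\equiv-1\text{ for }k+2\leq d<b.\]
We distinguish three types of partition.

\emph{Type I}, with parameter $w$, consists of the following cases.
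\begin{itemize}
\item $b\leq2$. Here $w=\mu_1-\mu_2$.
\item $\mu$ is admissible, $k=0$ and $\mu_2\geq e$. Here $w=\mu_1-\tau$.
\item $\mu$ is admissible, $b=3$, $k=1$, $\mu_2\geq e$ and $\mu_3<r(\mu_2)$. Here $w=\mu_1-\mu_2+\mu_3$.
\end{itemize}

\emph{Type II} consists of all other admissible partitions. The parameters are
\[s=\sigma(\mu_1)-\max\{\sigma(\mu_2),0\},\qquad
u=\begin{cases}\gamma-\tau,&\gamma\leq e-2,\\ 2e-2-\rho(\gamma)-\tau,&\mu_{k+2}\geq e,\\ \rho(\gamma)+\tau,&\text{otherwise.}\end{cases}\]

\emph{Type III} consists of the partitions with $b\geq3$ and $\mu_1=\dots=\mu_{b-2}=e-2$.

If these formulas give $w<0$ or $u<0$, then $\mu$ is not assigned a type.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\tag{$\dagger$}
p=0,\qquad\text{or}\qquad p\geq3\text{ and }n<ep.
\end{equation}
Let $\mu$ and $\la=(\la_1,\la_2)$ be partitions of $n\geq1$, with $\la_2\geq0$, and put $m=\la_1-\la_2$. Then $\hd(\mu,\la)\leq1$, with equality if and only if one of the following holds.
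\begin{enumerate}
\item $\mu$ has type I, and $m=w$ or $m+w+2=2e\lceil(w+1)/e\rceil$.
\item $\mu$ has type II, and
\begin{enumerate}
\item $m-u\equiv es\pmod{2e}$, $|m-u|\leq es$ and $m+u+2\geq e(s+2)$; or
\item $m+u+2=e(s+2)$; or
\item $s=0$, $m=u$ and $\mu_2\geq e-1$.
\end{enumerate}
\item $\mu$ has type III, and $m=\mu_{b-1}-\mu_b$ if $b$ is even, while $m=e-2-\mu_{b-1}+\mu_b$ if $b$ is odd.
\end{enumerate}
Moreover $\Hom_\h(S^\mu,S^\la)=\EHom_\h(S^\mu,S^\la)$, except when $e=2$, $\mu=(2)$ and $\la=(1,1)$. In that case the two spaces have dimensions $1$ and $0$.
\end{theorem}

In the following examples $p=0$.

\begin{ex}
Let $\mu=(3,2,2)$. It has type III if $e=5$, type II with $(s,u)=(0,5)$ if $e=3$, and no type otherwise. So $\hd(\mu,(5,2))=1$ exactly when $e=5$, in agreement with \cite[Example 3]{Lyle}.
\end{ex}

\begin{ex}
Let $e=3$ and $\mu=(10,4,4,4,2,2,2)$. Then $k=4$, and $\mu$ has type II with $(s,u)=(2,6)$. Condition (a) gives $\la=(20,8)$ and $(17,11)$, and condition (b) gives $\la=(16,12)$. The last two have $\la_2>\mu_1$.
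\end{ex}

\begin{remark}
The shapes of type III are familiar from the theory of completely splittable modules \cite{Klesh}. They also occur in the description by Donkin and Geranios \cite{DG} of the composition factors of a tensor product of two symmetric powers.
\end{remark}

\subsection{Large homomorphism spaces}
Fix $F$ and $q$. Let $\hd_\ell(n)$ be the maximum of $\hd(\mu,\la)$ over all partitions $\mu,\la$ of $n$ such that $\la$ has at most $\ell$ parts.

\begin{theorem}\label{growth}
If $p>0$, then $\hd_2(n)=n^{(1/2+o(1))\log_pn}$ as $n\to\infty$.
\end{theorem}

\begin{theorem}\label{three}
If $p=0$, then there is $\delta>0$ such that $\hd_3(n)\geq\delta n$ for infinitely many $n$.
\end{theorem}

Since $S^{(n)}$ is one-dimensional, $\hd_1(n)=1$. The three theorems therefore have the following consequence.

\begin{corollary}
The sequence $\hd_\ell(n)$ is bounded if and only if $\ell=1$, or $\ell=2$ and $p=0$. When it is bounded, it is identically $1$.
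\end{corollary}

\section{Proofs}\label{Proofs}
The characteristic is arbitrary except in Sections~\ref{SecN} and~\ref{SecMain}, where we assume $(\dagger)$, and where otherwise stated.

\subsection{Tensor space}\label{SecTensor}
Let $V$ have basis $x,y$. The algebra $\h$ acts on $V^{\ot n}$, with $T_i$ acting in positions $i,i+1$ by
\[xx\mapsto q\,xx,\qquad yy\mapsto q\,yy,\qquad xy\mapsto yx,\qquad yx\mapsto q\,xy+(q-1)yx.\]
So $V^{\ot n}$ is the direct sum of the modules $M^{(n-i,i)}$. Let $G$ be the quantum $\GL_2$ of Dipper and Donkin \cite{DD}, whose polynomial modules of degree $n$ are the $\End_\h(V^{\ot n})$-modules. All $G$-modules are finite-dimensional. We omit tensor factors which are powers of the determinant, as they are determined by the degree. Accordingly we write $\Delta(m)$, $\nabla(m)$, $L(m)$ and $T(m)$ for the Weyl, dual Weyl, simple and indecomposable tilting modules of highest weight $\la$, where $m=\la_1-\la_2$.

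Let $z_i=z^a_i\in V^{\ot a}$ be the sum of the words containing $y$ exactly $i$ times, so that $z_i=0$ unless $0\leq i\leq a$. Let $D^a$ be the span of the $z_i$, with $D^a=0$ for $a<0$, and put $D^\nu=D^{\nu_1}\ot D^{\nu_2}\ot\cdots$. Then $D^\nu=\Hom_\h(M^\nu,V^{\ot n})$. We describe an element of $D^\nu$ by its coefficients $f(i_1,i_2,\dots)$. The submodule $D^{a+c}\subseteq D^a\ot D^c$ consists of those $f$ for which $f(i,j)$ depends only on $i+j$.

Right multiplication by $h_{d,t}$ is a $G$-map $E_d^{(t)}\colon D^\mu\to D^{\nu(d,t)}$. On the two factors concerned it is the inclusion $D^a\ot D^c\subseteq D^a\ot D^t\ot D^{c-t}$ followed by the multiplication $D^a\ot D^t\to D^{a+t}$ of quantum divided powers. Explicitly (compare \cite[Proposition 2.7]{Lyle}),
\begin{equation}\label{Et}
E^{(t)}(z^a_i\ot z^c_j)=\sum_{l=0}^tq^{i(t-l)}\gauss{a-i+t-l}{t-l}\gauss{i+l}{l}\,z^{a+t}_{i+l}\ot z^{c-t}_{j-l}.
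\end{equation}
On $D^{a+c}$, the map $E^{(t)}$ is $\gauss{a+t}{t}$ times the inclusion. We write $E=E^{(1)}$, and we evaluate Gaussian coefficients by the $q$-Lucas formula $\gauss ac=\binom{\lfloor a/e\rfloor}{\lfloor c/e\rfloor}\gauss{a'}{c'}$. By Theorem~\ref{pres},
\[N_\mu:=\Hom_\h(S^\mu,V^{\ot n})=\bigcap_{d,t}\ker E_d^{(t)}\subseteq D^\mu.\]

For $\la=(\la_1,\la_2)$ there is an isomorphism, natural in $M^\nu$,
\begin{equation}\label{Phi}
\EHom_\h(M^\nu,S^\la)\cong\Phi(D^\nu),\qquad\text{where }\Phi(Y)=\Hom_G(Y,\nabla(m))^*.
\end{equation}
Indeed, $\Hom_\h(M^\nu,M^\la)$ is the $\la$-weight space of $D^\nu$. By the semistandard basis theorem \cite[Chapter 4]{Mathas}, the left side of \eqref{Phi} is its quotient by the maps which factor through modules $M^\alpha$ for partitions $\alpha\rhd\la$. Every such $\alpha$ has at most two parts. So the linear forms on this quotient correspond to the $G$-maps $D^\nu\to\nabla(m)$, by the universal property of $\nabla(m)$. Consequently $\hd(\mu,\la)$ is the dimension of the joint kernel of the $E_d^{(t)}$ on $\Phi(D^\mu)$.

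We use the following standard facts; see \cite{DD}, \cite[Chapters 3 and 4]{Donkin} and \cite{CoxBlocks}.
\begin{enumerate}
\item[(G1)] $D^a\cong\Delta(a)$, and $X\ot D^a$ is generated by $X\ot z_0$ for every $X$. The module $D^a\ot D^c$ has a filtration with factors $\Delta(a+c),\Delta(a+c-2),\dots,\Delta(|a-c|)$, from the bottom up. The class of modules with a Weyl filtration is closed under tensor products, summands and kernels of surjections. We have $\Ext^i_G(\Delta(a),\nabla(c))=0$ for $i>0$. Tensor products commute up to natural isomorphism.
\item[(G2)] If $L(a)$ and $L(c)$ lie in the same block, then $a+1\equiv\pm(c+1)\pmod{2e}$.
\item[(G3)] Modules for the classical group $\bar G=\GL_2$ are $G$-modules through the Frobenius map. If $X$ is such a module, the ordinary flip $X\ot Y\to Y\ot X$ is a $G$-map. The natural $\bar G$-module is $\bar V=L(e)$.
\item[(G4)] Let $\St=D^{e-1}$, which is simple and self-dual. The functors $X\mapsto\det^i\ot\St\ot X$, for $0\leq i<e$, identify the sum of the blocks of weights $m\equiv-1$ with $e$ copies of the category of $\bar G$-modules. Weyl modules correspond to Weyl modules.
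\end{enumerate}

Let $\bar x,\bar y\in\bar V$ be the images of $z_0,z_e\in D^e$. Define $\bD^s\subseteq\bar V^{\ot s}$, its basis $\bar z_l$ and the maps $\bar E^{(t)}$ as above, with $q=1$. The projection $D^e\to\bar V$ gives $G$-maps
\[\partial_s\colon D^a\to\bD^s\ot D^{a-es},\qquad z_i\mapsto\sum_l\bar z_l\ot z_{i-el}.\]
Put $\partial=\partial_1$. Let $\varepsilon\colon\bD^s\ot D^a\to\bD^{s+1}\ot D^{a-e}$ be $1\ot\partial$ followed by the multiplication $\bD^s\ot\bar V\to\bD^{s+1}$.

Write $\sigma,r,\rho$ for $\sigma(a),r(a),\rho(a)$, and let $R^a\subseteq D^a$ be the span of the $z_i$ with $i'\geq r$. This is the kernel of the surjection $\partial_{\sigma+1}\colon D^a\to\bD^{\sigma+1}\ot D^{r-1}$, and it is zero if $a\leq e-2$. If $\sigma\geq0$, then $\partial_\sigma$ maps $R^a$ isomorphically to $\bD^\sigma\ot R^{e-1+r}$, and $R^{e-1+r}$ has the character of the simple module $D^\rho$. So we may identify
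\begin{equation}\label{R}
R^a=\bD^\sigma\ot D^\rho,\qquad D^a/R^a=\bD^{\sigma+1}\ot D^{r-1},
\end{equation}
with $z_{el+r}=\bar z_l\ot z_0$ in $R^a$. As a vector space, $D^a$ is a direct sum of copies of $\bD^\sigma$ and $\bD^{\sigma+1}$, one for each residue $i'$. On each copy, $\partial$ is the classical inclusion $\bD^j\subseteq\bar V\ot\bD^{j-1}$, and so $\varepsilon$ is $\bar E$.

\subsection{Relations between adjacent rows}
Call a pair $(a,c)$ with $c\geq1$ \emph{short} if $c<r(a)$, and \emph{long} otherwise.

\begin{lemma}\label{pair}
Consider $E\colon D^a\ot D^c\to D^{a+1}\ot D^{c-1}$, and let $\sigma,r,\rho$ be as above.
\begin{enumerate}
\item Suppose $\sigma\geq0$. The kernel of $E$ on $R^a\ot D^c$ is $\bD^\sigma\ot D^{\rho+c}$. The image of $R^a\ot D^c$ is zero if $\rho=0$, and is $R^{a+1}\ot D^{c-1}$ if $\rho>0$. If $c\geq e$, then $E^{(e)}$ acts on $\bD^\sigma\ot D^{\rho+c}$ as $\varepsilon$.
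\item Suppose $Ef=0$ and $f(i,j)\neq0$, where $i'<r$. Then $c\leq i'+j<r$, and $f(i+j-l,l)\neq0$ for $0\leq l\leq c$. In particular, if $(a,c)$ is long then $\ker E\subseteq R^a\ot D^c$.
\item If $(a,c)$ is short, then $E$ is a split surjection with kernel $D^{a-c}$. On this kernel, $\partial\ot1$ is a non-zero multiple of the map $\partial$ of $D^{a-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $[\,\cdot\,]$ periodically to all integers. By \eqref{Et},
\begin{equation}\label{E1}
(Ef)(i,j)=q^i[r-i]\,f(i,j)+[i]\,f(i-1,j+1)\qquad(0\leq i\leq a+1,\ 0\leq j<c).
\end{equation}

(1) The vectors $z_{el+r}\ot z_0$ are killed by $E$, and they generate $\bD^\sigma\ot D^{\rho+c}$ by (G1). Conversely, both coefficients in \eqref{E1} are non-zero when $i'>r$. So an element of the kernel on $R^a\ot D^c$ is determined by one coefficient for each value of the pair $(\lfloor i/e\rfloor,\,i'+j)$. There are $(\sigma+1)(\rho+c+1)$ such values, and the first claim follows. If $\rho>0$, the image lies in $R^{a+1}\ot D^{c-1}$ by \eqref{E1}, and equality holds by dimension. Finally, $E^{(e)}$ and $\varepsilon$ both send the generator $\bar z_l\ot z_0$ to $(\sigma-l+1)\bar z_l\ot z_0$.

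(2) If $j<c$, then \eqref{E1} at $(i,j)$ forces $i'\geq1$ and $f(i-1,j+1)\neq0$. If $j>0$, then \eqref{E1} at $(i+1,j-1)$ forces $i'+1<r$ and $f(i+1,j-1)\neq0$. Now iterate.

(3) By (1) and (2),
\[\dim\ker E\leq(\sigma+1)(\rho+c+1)+(\sigma+2)(r-c)=a-c+1.\]
Since $c<r<e$, none of the weights $a-c+2,a-c+4,\dots,a+c$ is linked to $a-c$ in the sense of (G2). Hence $\Delta(a-c)$ is a block component of $D^a\ot D^c$, and $D^{a+1}\ot D^{c-1}$ has no component in that block. So $\ker E$ is this summand, and $E$ is onto by dimension.

If $a<e$, both maps in the last assertion are zero. Suppose $a\geq e$. The coefficients in \eqref{E1} depend only on $i'$, so $\partial\ot1$ restricts to a $G$-map $D^{a-c}\to\bar V\ot D^{a-e-c}$. This map is non-zero, since $\ker\partial\subseteq R^a$ while $\ker E\not\subseteq R^a\ot D^c$. Such a map is unique up to a scalar, because $a-c$ is the highest weight of the target and has multiplicity one.
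\end{proof}

For $a,c\geq1$, the projection $V\ot V\to\det$ induces a surjective $G$-map
\[\kappa\colon D^a\ot D^c\to D^{a-1}\ot D^{c-1},\qquad(\kappa f)(i,j)=f(i,j+1)-f(i+1,j),\]
whose kernel is $D^{a+c}$.

\begin{lemma}\label{tail}
Let $v,a,c\geq1$, and let $\varphi$ be the restriction of $1\ot E$ to $D^{v+a}\ot D^c\subseteq D^v\ot D^a\ot D^c$. Then $(\kappa\ot1)\varphi=(\iota\ot1)\kappa$ for an injective $G$-map $\iota\colon D^{v+a-1}\to D^{v-1}\ot D^a$. The kernel of $\varphi$ is $D^{v+a+c}$ if $a\equiv-1$, and is zero otherwise.
\end{lemma}

\begin{proof}
By \eqref{E1}, $(\varphi f)(l,i,j)=([a+1]-[i])f(l+i,j)+[i]f(l+i-1,j+1)$. Hence
\[(\varphi f)(l,i+1,j)-(\varphi f)(l+1,i,j)=q^i(\kappa f)(l+i,j).\]
This is the required identity, with $(\iota f)(l,i)=q^if(l+i)$. The map $\iota$ is a $G$-map because $\kappa$ is onto. Therefore $\ker\varphi\subseteq\ker\kappa=D^{v+a+c}$, and on this module $\varphi$ is $[a+1]$ times an inclusion.
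\end{proof}

\subsection{The modules $N_\mu$}\label{SecN}
Assume $(\dagger)$. Let $\cC$ be the category of $G$-modules of degree $n$ whose composition factors $L(m)$ satisfy $m\leq\max\{n,3e-2\}$. It is the module category of a finite-dimensional algebra. If $p>0$, these weights are less than $ep$, and only $\bar G$-modules with highest weights less than $p$ are involved. These are semisimple and obey the Clebsch--Gordan rule. So $\cC$ has the same well-known structure in both cases; see \cite[Section 3.4]{Donkin}, \cite{CoxExt} and \cite{AT}.
\begin{enumerate}
\item[(C1)] $L(es+u)=\bD^s\ot D^u$ for $0\leq u<e$. If $m\equiv-1$, then $\Delta(m)=T(m)$ is simple, projective and injective.
\item[(C2)] The other weights fall into blocks $m_0<m_1<\cdots$, where $ie\leq m_i\leq(i+1)e-2$ and $m_{i-1}+m_i+2=2ie$. Write $\Delta_i=\Delta(m_i)$, and so on. Then $\Delta_0=L_0=T_0$. For $i\geq1$ there are non-split exact sequences
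\[0\to L_{i-1}\to\Delta_i\to L_i\to0,\qquad0\to\Delta_i\to T_i\to\Delta_{i-1}\to0,\]
together with their duals, and $T_i$ is the projective cover and injective hull of $L_{i-1}$. The space $\Ext^1(L_i,L_j)$ is one-dimensional if $|i-j|=1$, and zero otherwise.
\item[(C3)] $T(a+ei)=T(a)\ot\bD^i$ for $e-1\leq a\leq2e-2$. The direct sums of modules $T(m)$ with $m\geq e-1$ form a tensor ideal among the tilting modules.
\end{enumerate}
These facts have the following consequence.
\begin{enumerate}
\item[(C4)] If $m\geq e-1$ and $T(m)\ot X$ lies in $\cC$, then it is a direct sum of modules $T(a)$ with $a\geq e-1$. In particular it is projective and injective.
\end{enumerate}
For simple $X$ this follows from (C1), (C3) and the Clebsch--Gordan rule. In general it follows because a filtration with projective factors splits.

\begin{lemma}\label{zigzag}
Let $N=\bD^s\ot D^u$ lie in $\cC$.
\begin{enumerate}
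\item We have $\dim\Hom_G(\nabla(m),N)\leq1$. Equality holds if and only if (a) or (b) of Theorem~\ref{main}(2) holds, or $s=0$ and $m=u$.
\item If $u\geq e$, then the kernel of $\varepsilon$ on $N$ is $\nabla(es+2e-2-u)$, interpreted as zero if the weight is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $u+1=ej+r$ with $0\leq r<e$. If $j=0$, then $N=L(es+u)$ and (a) cannot hold. By (C2), $N$ is the head of $\nabla(m)$ exactly when (b) holds, or $s=0$ and $m=u$. If $r=0$, then $N=\bD^s\ot\bD^{j-1}\ot\St$ is the direct sum of the simple modules $\nabla(m)$ with $m$ as in (a). In this case the other two conditions imply (a).

Now let $j,r>0$. By \eqref{R}, $N$ has a submodule $N'$ with
\[N'=L_{|s-j+1|}\oplus\dots\oplus L_{s+j-1},\qquad N/N'=L_{|s-j|}\oplus\dots\oplus L_{s+j},\]
where the indices increase in steps of two. So $N$ is multiplicity-free. Since $\nabla(m)$ has a simple head, the bound on the dimension follows.

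We claim that $N$ is indecomposable, and use induction on $j$, starting from the simple case $j=0$. By (C2) and (C4), $N$ embeds in the injective module $I=\bD^s\ot T(u)$, and the quotient has the same form as $N$ with $j-1$ in place of $j$. Suppose $N=A\oplus B$ with $A,B\neq0$. The injective hulls of $A$ and $B$ split off from $I$, and $I/N$ is indecomposable. So one of $A,B$ is a summand of $I$. It then contains some $T_i$ with $i\geq1$, which has a repeated composition factor. This contradiction proves the claim.

Only consecutive $L_i$ extend one another. Hence each $L_i$ in $N/N'$ extends non-trivially each $L_{i\pm1}$ in $N'$, and $N'$ is the socle of $N$. A non-zero map $\nabla_i\to N$ now arises in exactly three ways.
\begin{itemize}
\item $i\geq1$ and $L_{i-1}\subseteq N'$. This is (a), with $m+1=ei+r$.
\item $i=0$ and $L_0\subseteq N'$, which means that $s=j-1$.
\item $i\geq1$ and $\nabla_i$ embeds in $N$. This happens when $L_{i-1}$ occurs in $N/N'$ and is the lowest factor of $N$, that is, when $s\geq j$ and $i=s-j+1$.
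\end{itemize}
In the last two cases $m+1=e(s-j+2)-r$, and together they are (b). The condition $s=0$, $m=u$ implies (a).

(2) The kernel of $\bar E$ on $\bD^s\ot\bD^i$ is $\bD^{s-i}$. By the description of $\partial$ following \eqref{R}, the kernel of $\varepsilon$ has factors $\bD^{s-j+1}\ot D^{e-1-r}$ and $\bD^{s-j}\ot D^{r-1}$, where a negative exponent means zero. The first has highest weight $es+2e-2-u$. When both are present, the extension is non-split because $N'$ is the socle of $N$.
\end{proof}

\begin{proposition}\label{Nmu}
Suppose $b\geq3$. Then $N_\mu\cong\nabla(w)$ if $\mu$ has type I, $N_\mu\cong\bD^s\ot D^u$ if $\mu$ has type II, and $N_\mu=0$ otherwise.
\end{proposition}

\begin{proof}
Write $\sigma_d=\sigma(\mu_d)$. We first find the joint kernel $K$ of the maps $E_d=E_d^{(1)}$.

Let $f\in K$ and $d\leq b-2$. We claim that $f$ lies in $R^{\mu_d}$ in the $d$th factor. By Lemma~\ref{pair}(2), we may assume that $(\mu_d,\mu_{d+1})$ is short. Then $\mu_{d+1}\leq e-2$, so $r(\mu_{d+1})=\mu_{d+1}+1$. Suppose that $f$ has a non-zero coefficient whose indices in positions $d,d+1,d+2$ are $(i,j,l)$, with $i'<r(\mu_d)$. By Lemma~\ref{pair}(2) there are non-zero coefficients with the same $l$ and with $j=0$ and $j=\mu_{d+1}$. Applying Lemma~\ref{pair}(2) to rows $d+1$ and $d+2$ gives both $l\geq\mu_{d+2}\geq1$ and $l\leq0$. This proves the claim. In particular $K=0$ unless $\mu_{b-2}\geq e-1$, which we now assume.

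For $d\leq k$ we have $R^{\mu_d}=\bD^{\sigma_d}$, and $E_d$ imposes no further condition. There are two cases.
\begin{enumerate}
\item[(S)] $k=b-2$ and $(\mu_{b-1},\mu_b)$ is short. Put $g=k$ and $v=\gamma-\tau$.
\item[(L)] Otherwise, put $g=k+1$ and $v=\rho(\gamma)+\tau$.
\end{enumerate}
In case (L), row $k+1$ lies in $R^\gamma$, and $\rho(\gamma)>0$ if $k<b-2$. So Lemma~\ref{pair}(1) and repeated use of Lemma~\ref{tail} show that $K=0$ unless $\mu_d\equiv-1$ for $k+2\leq d<b$. Assume this holds. Using Lemma~\ref{pair}(3) in case (S), we obtain in both cases
\[K=\bD^{\sigma_1}\ot\dots\ot\bD^{\sigma_g}\ot D^v.\]

By $(\dagger)$, each $E^{(t)}$ is a non-zero multiple of a composite of maps $E$ and $E^{(e)}$. It remains to impose the $E_d^{(e)}$ with $\mu_{d+1}\geq e$. If $d\geq k+2$, this map is injective on $K$, because $\gauss{\mu_d+e}{e}=\lfloor\mu_d/e\rfloor+1\neq0$. So $N_\mu=0$ unless $\mu_{k+3}\leq e-1$, which we also assume. By Lemma~\ref{pair}(1) and (3), the remaining conditions are as follows.
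\begin{itemize}
\item For $d<g$, the map $\bar E$ on $\bD^{\sigma_d}\ot\bD^{\sigma_{d+1}}$ must vanish.
\item In case (S), and in case (L) when $\mu_{k+2}\geq e$, the map $\varepsilon$ on $\bD^{\sigma_g}\ot D^v$ must vanish.
\end{itemize}

Let $C$ be the joint kernel of the $\bar E_d$ on $\bD^{\sigma_1}\ot\dots\ot\bD^{\sigma_g}$. By classical Schur--Weyl duality, which applies by $(\dagger)$, we have $C=\bD^{\sigma_1}$ if $g=1$. If $g\geq2$, then $C=\bD^{\sigma_1-\sigma_2}$ when $\sigma_d=0$ for $3\leq d\leq g$, and $C=0$ otherwise.

If the second condition is absent, then $N_\mu=C\ot D^v$. If it is present and $g=1$, then $N_\mu=\bD^{\sigma_1}\ot D^v$ for $v<e$, and Lemma~\ref{zigzag}(2) gives $N_\mu=\nabla(e\sigma_1+2e-2-v)$ for $v\geq e$. The latter weight is $\mu_1-\tau$ in case (L) and $\mu_1-\mu_2+\mu_3$ in case (S).

Finally, suppose that the second condition is present and $g\geq2$. Decompose $D^v$ into copies of spaces $\bD^j$, as after \eqref{R}. Since $\dim\bar V=2$, only those with $j=0$ contribute. So $N_\mu=C\ot\ker\partial$, where $\ker\partial\subseteq D^v$ is $D^v$ if $v<e$, and is isomorphic to $D^{2e-2-v}$ if $v\geq e$.

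In case (S) we have $v\geq e$ exactly when $\gamma\geq e$, and $v\leq2e-2$ exactly when $\gamma\leq2e-2$. If $e\leq\gamma\leq2e-2$, then $2e-2-v=\rho(\gamma)+\tau$. It follows that in every case $N_\mu\neq0$ forces $\mu_3\leq2e-2$. Conversely, this inequality ensures that $C=\bD^s$, outside type I. Substituting the values of $v$ gives the parameters in the statement.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{SecMain}
We now compare $\hd(\mu,\la)$ with $\dim\Hom_G(\nabla(m),N_\mu)$. For a composition $\nu$ of $n$ put $J(\nu)=\sum_d\lfloor\nu_d/e\rfloor$. If some $\nu_d\equiv-1$, put $J(\nu)=\infty$ instead.

\begin{lemma}\label{ext}
If $i\in\{1,2\}$ and $J(\nu)\geq i$, then $\Ext^1_\cC(D^\nu,\Delta_i)=0$.
\end{lemma}

\begin{proof}
If $J=J(\nu)$ is infinite, then $D^\nu$ is projective by (C4). Otherwise, apply the sequences $0\to\Delta_j\to T_j\to\Delta_{j-1}\to0$ to the factors of $D^\nu$, a total of $J$ times. By (C4),
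\[\Ext^1(D^\nu,\Delta_i)\cong\Ext^{1+J}(U,\Delta_i),\]
where $U$ is a tensor product of modules $D^a$ with $a\leq e-2$, and so is tilting. Shifting in the second variable gives $\Ext^{1+J-i}(U,\Delta_0)$. This is zero because $\Delta_0=\nabla_0$.
\end{proof}

\begin{lemma}\label{compare}
Let $j=\lfloor m/e\rfloor$. There is a natural map $\theta_Y\colon\Phi(Y)\to\Hom_G(\nabla(m),Y)$, for $Y$ in $\cC$, with the following properties.
\begin{enumerate}
\item If $m\equiv-1$, then $\theta_Y$ is bijective.
\item On $D^\nu$, the map $\theta$ is injective if $J(\nu)+j\geq1$, and bijective if $J(\nu)+j\geq2$.
\item If $m\leq e-2$ and $Y$ is tilting, then $\dim\ker\theta_Y$ is the multiplicity of $L(m)$ as a direct summand of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an injective module $P$, the inverse Nakayama functor gives a projective module $P^\vee$ with $\Hom(Y,P)^*\cong\Hom(P^\vee,Y)$, naturally in $Y$ and $P$. If $P$ is indecomposable, then $P^\vee$ is the projective cover of its socle. So $P^\vee\cong P$ if $P=T(a)$ with $a\geq e-1$. This proves (1).

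Otherwise, take the following projective presentation $P^1\to P^0\to\nabla_j\to0$, in which $K^0$ and $K^1$ are the kernels of $P^0\to\nabla_j$ and $P^1\to P^0$:
\[\begin{array}{c|cccc}
&P^0&K^0&P^1&K^1\\\hline
j\geq2&T_j&\nabla_{j-1}&T_{j-1}&\nabla_{j-2}\\
j=1&T_1&\nabla_0&T_1&\Delta_1\\
j=0&T_1&\Delta_1&T_2&\Delta_2
\end{array}\]
In each case a non-zero, non-invertible map $P^1\to P^0$ is unique up to a scalar. So $(P^1)^\vee\to(P^0)^\vee$ again has cokernel $\nabla_j$. Dualising the complex
\[\Hom(Y,P^1)\to\Hom(Y,P^0)\to\Hom(Y,\nabla_j)\to0\]
therefore defines $\theta_Y$. It is injective if $\Ext^1(Y,K^0)=0$, and surjective if $\Ext^1(Y,K^1)=0$. Now (2) follows from (G1) and Lemma~\ref{ext}.

For (3), $\ker\theta_Y$ is dual to the quotient of $\Hom(Y,L_0)$ by the maps which lift to $T_1$. Among indecomposable tilting modules $Y$, this quotient is non-zero only for $Y=L_0$, when it is one-dimensional.
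\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $b\leq2$, then \eqref{Phi} identifies $\EHom_\h(S^\mu,S^\la)$ with the space of highest weight vectors of weight $\mu$ in $\Delta(m)$. This is $\Hom_G(\Delta(w),\Delta(m))$, which by (C1) and (C2) is as stated in (1). From now on let $b\geq3$.

Suppose first that $\mu_1\geq e-1$ or $m\geq e-1$. Since $\nu(d,t)_1\geq\mu_1$, Lemma~\ref{compare} shows that $\theta$ is injective on $D^\mu$ and on every $D^{\nu(d,t)}$. Hence
\begin{equation}\label{ineq}
\hd(\mu,\la)\leq\dim\Hom_G(\nabla(m),N_\mu),
\end{equation}
with equality if $\theta$ is bijective on $D^\mu$. We may assume that $N_\mu\neq0$, so that $\mu$ is admissible.

If $\mu_2\geq e-1$, then $J(\mu)\geq2$, and equality holds. If $\mu_2\leq e-2$, then admissibility gives $b=3$ and $k=1$, and $\mu$ has type II. Equality then holds unless $\mu_1=2e-2$ and $m\leq e-2$. In this remaining case $N_\mu=D^u$ with $u=\mu_2-\mu_3$, so the right side of \eqref{ineq} is non-zero only for $m=u$. But then $\la_1=e-1+\mu_2<\mu_1$, so $\hd(\mu,\la)=0$ by dominance. This accounts for the condition on $\mu_2$ in (c). Proposition~\ref{Nmu}, Lemma~\ref{zigzag} and (C2) now give (1) and (2).

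Next suppose that $\mu_1,m\leq e-2$. Assume that $\hd(\mu,\la)>0$, and let $(a_1,a_2,a_3)$ be three consecutive non-zero parts of $\mu$. Restrict to the Hecke algebra on the letters of these rows. By Theorem~\ref{pres}, a non-zero quotient of $S^{(a_1,a_2,a_3)}$ occurs in the restriction of $S^\la$, which is a subquotient of a direct sum of copies of $V^{\ot(a_1+a_2+a_3)}$. So $(a_1,a_2,a_3)$ has the same $e$-core as a partition with at most two parts \cite[Chapter 5]{Mathas}. Comparing beta-numbers, one of $a_1+2$, $a_2+1$, $a_3$ is divisible by $e$. Hence $a_1=e-2$, and $\mu$ has type III.

Conversely, let $\mu$ have type III. As $N_\mu=0$, the joint kernel of the $E_d^{(t)}$ on $\Phi(D^\mu)$ lies in $\ker\theta_{D^\mu}$. Let $m$ be the value in (3). Comparing characters of tilting modules gives
\[D^{e-2}\ot D^a\cong D^{e-2-a}\oplus(\text{projective})\qquad(0\leq a\leq e-2).\]
So for a tilting module $Y$, the multiplicity of the summand $L(m)$ in $(D^{e-2})^{\ot(b-2)}\ot Y$ equals that of $L(\mu_{b-1}-\mu_b)$ in $Y$. This is $1$ for $Y=D^{\mu_{b-1}}\ot D^{\mu_b}$. It is $0$ for $Y=D^{\mu_{b-1}+t}\ot D^{\mu_b-t}$ when $t\geq1$ and $\mu_{b-1}+t\leq e-2$. Every other $\nu(d,t)$ has a part at least $e-1$. By Lemma~\ref{compare}, $\ker\theta$ is therefore one-dimensional on $D^\mu$ and zero on every $D^{\nu(d,t)}$. So $\hd(\mu,\la)=1$. No other value $m\leq e-2$ can occur, because distinct two-part partitions of $n$ with $\la_1-\la_2\leq e-2$ have distinct $e$-cores. This proves (3).

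It remains to compare $\Hom$ and $\EHom$ when $e=2$, for any $b$. Then $J((1^n))=\infty$, so \eqref{Phi} and Lemma~\ref{compare} give an isomorphism of $\h$-modules $S^\la\cong\Hom_G(\nabla(m),V^{\ot n})$. Hence
\[\Hom_\h(S^\mu,S^\la)\cong\Hom_G(\nabla(m),N_\mu).\]
Every composition of $n$ has $J\geq1$, so equality holds in \eqref{ineq} unless $J(\mu)=1$ and $m=0$. This means that $\mu=(2)$ and $\la=(1,1)$. In that case $S^\mu\cong S^\la$, while $\hd(\mu,\la)=0$ by dominance.
\end{proof}

\subsection{The lower bounds in Theorems~\ref{growth} and~\ref{three}}
In this subsection $V$ has dimension $\ell$. We keep the notation $N_\mu=\Hom_\h(S^\mu,V^{\ot n})$, and write $\bar N_\mu$ for the same space when $q=1$.

By the semistandard basis theorem, the functor $M^\nu\mapsto\Hom_\h(M^\nu,V^{\ot n})$ has a filtration by the functors $\EHom_\h(-,S^\la)$. There is one factor for each semistandard tableau of size $n$ with entries at most $\ell$. Such a tableau is determined by $\ell(\ell+1)/2$ non-negative integers with sum $n$. Taking joint kernels is left exact, so
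\begin{equation}\label{count}
\dim N_\mu\leq(n+1)^{\ell(\ell+1)/2-1}\,\hd_\ell(n).
\end{equation}

The space $D^a$ now has a basis $z_\alpha$, indexed by the contents $\alpha\in\mathbb N^\ell$ with $|\alpha|=a$. Formula \eqref{Et} becomes
\begin{equation}\label{Egen}
E^{(t)}(z_\alpha\ot z_\beta)=\sum_{\eta\leq\beta,\ |\eta|=t}q^{\sum_{i>j}\alpha_i\eta_j}\prod_i\gauss{\alpha_i+\eta_i}{\eta_i}\,z_{\alpha+\eta}\ot z_{\beta-\eta}.
\end{equation}
The $z_\alpha$ with all $\alpha_i<e$ span the image of the multiplication $V^{\ot a}\to D^a$, which is a submodule for quantum $\GL_\ell$. Let $N_\nu^\circ$ be the intersection of $N_\nu$ with the tensor product of these submodules.

\begin{lemma}\label{stack}
Let $\xi=(\xi_1,\dots,\xi_g)$ and $\nu$ be partitions with $\nu_1\leq\ell(e-1)$, and put
\[\mu=(e\xi_1+\ell(e-1),\dots,e\xi_g+\ell(e-1),\nu_1,\nu_2,\dots).\]
Then $\dim N_\mu\geq\dim\bar N_\xi\cdot\dim N^\circ_\nu$.
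\end{lemma}

\begin{proof}
In each of the first $g$ factors, use the linear embedding $\bar z_\alpha\mapsto z_{e\alpha+(e-1,\dots,e-1)}$. When the left factor in \eqref{Egen} has this form, the $q$-Lucas formula shows that only terms with all $\eta_i\equiv0$ survive, and that they have the classical coefficients. So for $d<g$, the map $E_d^{(t)}$ vanishes on the image if $e\nmid t$, and corresponds to $\bar E_d^{(t/e)}$ otherwise. For $d=g$, no term survives when all $\beta_i<e$. Hence $\bar N_\xi\ot N_\nu^\circ$ embeds in $N_\mu$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{growth}]
Take $\ell=2$. If $\nu=((e-1)^c,a)$ with $0\leq a<e$, then $D^{|\nu|}\subseteq N_\nu^\circ$, because $\gauss{e-1+t}{t}=0$ for $0<t<e$.

Apply Lemma~\ref{stack} repeatedly with $q=1$, so that $e=p$. Start with $\xi^{(0)}=\varnothing$, and obtain $\xi^{(i)}$ from $\xi^{(i-1)}$ by using $\nu=((p-1)^{p^i})$. By induction,
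\[\ell(\xi^{(i)})\leq2p^i,\qquad|\xi^{(i)}|\leq(p+3)ip^i,\qquad\dim\bar N_{\xi^{(i)}}\geq p^{i(i+1)/2}.\]
Now return to the given $q$. For given $n$, choose $i$ maximal such that $e|\xi^{(i)}|+(2e-2)\ell(\xi^{(i)})\leq n$. Then $i\geq\log_pn-O(\log\log n)$. Apply the lemma to $\xi^{(i)}$, with $\nu=((e-1)^c,a)$ chosen so that $|\mu|=n$. By \eqref{count},
\[\hd_2(n)\geq\frac{p^{i(i+1)/2}}{(n+1)^2}\geq n^{(1/2-o(1))\log_pn}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Take $\ell=3$, $\xi=(2c,c)$ and $\nu=((2e-2)^{ec},(e-1)^{ec})$. Since $p=0$, we have $\dim\bar N_\xi=(c+1)^3$. By \eqref{Egen}, the vector
\[z_{(e-1,e-1,0)}^{\ot ec}\ot z_{(e-1,0,0)}^{\ot ec}\]
lies in $N_\nu^\circ$. Its weight $e(e-1)c\,(2,1,0)$ is the highest that can occur in $N_\nu^\circ$. So $N^\circ_\nu$ has a composition factor of this highest weight. That factor is the Frobenius twist of a classical simple module of dimension $((e-1)c+1)^3$. Lemma~\ref{stack} and \eqref{count} give $\hd_3(n)\geq(c+1)^6/(n+1)^5$, where $n=3e^2c+6(e-1)$.
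\end{proof}

\subsection{The upper bound in Theorem~\ref{growth}}
Let $\dim V=2$ again, and let $p>0$. We repeat the first half of the proof of Proposition~\ref{Nmu}, after tensoring with the Steinberg module to keep the relevant sequences exact. This use of $\St$ is borrowed from the theory of good filtrations; see for example \cite{KN}.

Put $\Gamma(X)=\bigoplus_i\Hom_G(X,\det^i)^*$. By (G1), $\Gamma$ is exact on short exact sequences whose last term has a Weyl filtration. Let $\hd(\mu;Y)$ be the dimension of the joint kernel of the $E_d^{(t)}$ on $\Gamma(Y\ot D^\mu)$. By \eqref{Phi}, $\hd(\mu,\la)=\hd(\mu;D^m)$. Let $B_q(n)$ be the supremum of $\hd(\mu;Y)/\dim Y$ over all partitions with $|\mu|\leq n$ and all $Y\neq0$ with a Weyl filtration. Then $B_q(0)=1$, and $\hd_2(n)\leq(n+1)B_q(n)$.

Let $\cW$ be the class of modules $X$ such that $\St\ot X$ has a Weyl filtration. It contains the modules $D^a$ and, by (G4), the modules $\bD^s$. It is closed under extensions and kernels of surjections. It is also closed under tensor products, since $\St$ is a summand of $\St^{\ot3}$. Call a map between modules in $\cW$ \emph{pure} if its cokernel lies in $\cW$; its image and kernel then lie in $\cW$ too.

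Fix $Y$ with a Weyl filtration, and put $\Psi(X)=\Gamma(Y\ot\St\ot\St\ot X)$. Then $\Psi$ preserves the kernel of a pure map. The same holds after the map is tensored with modules in $\cW$.

The inclusions $R^a\subseteq D^a$ and $D^{a+c}\subseteq D^a\ot D^c$ are pure, by \eqref{R} and (G1). So are $\kappa$ and $\iota$; the image of $\iota$ is the bottom term of the filtration in (G1).

\begin{lemma}\label{pure}
The following hold, also after tensoring on either side with modules in $\cW$.
\begin{enumerate}
\item If $a\geq e-1$ and $(a,c)$ is long, then the kernel of $E$ on $\Psi(D^a\ot D^c)$ is $\Psi(\bD^{\sigma}\ot D^{\rho+c})$.
\item In the notation of Lemma~\ref{tail}, $\ker\Psi(\varphi)\subseteq\Psi(D^{v+a+c})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $r\geq1$, and let $E_0\colon D^{r-1}\ot D^c\to D^r\ot D^{c-1}$ be the map $E$. It is injective by Lemma~\ref{pair}(2), so its cokernel has the character of $D^{c-r-1}$. By (G1), $D^{c-r-1}$ is the largest quotient of $D^r\ot D^{c-1}$ with weights at most $c-r-1$. Hence it is the cokernel, and $E_0$ is pure. Formula \eqref{E1} gives
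\[(\partial_{\sigma+1}\ot1)E=(1\ot E_0)(\partial_{\sigma+1}\ot1).\]
So $\ker\Psi(E)\subseteq\Psi(R^a\ot D^c)$. This inclusion is trivially true if $r=0$. The restriction of $E$ to $R^a\ot D^c$ is pure by Lemma~\ref{pair}(1) and \eqref{R}, and the claim follows.

(2) This follows from the identity $(\kappa\ot1)\varphi=(\iota\ot1)\kappa$, since $\iota$ and $\kappa$ are pure.
\end{proof}

\begin{proposition}\label{descent}
We have $B_q(n)\leq e2^e(n+1)\,B_1(\lfloor n/e\rfloor)$.
\end{proposition}

\begin{proof}
Let $|\mu|\leq n$. Suppose that $a_1\geq a_2\geq\cdots$ are consecutive non-zero parts of $\mu$, all at most $e-2$. Group them into pairs $(a_1,a_2),(a_3,a_4),\dots$, with at most one part left over. Each pair is short, so by Lemma~\ref{pair}(3) its map $E$ is split, with kernel $D^{a_{2i-1}-a_{2i}}$. Let $Z_0$ be the tensor product of these kernels and the factor left over. The differences $a_{2i-1}-a_{2i}$ have sum less than $e$, so $\dim Z_0\leq e2^e$. If $\mu_1\leq e-2$, we conclude that $\hd(\mu;Y)\leq e2^e\dim Y$.

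Now suppose $\mu_1\geq e-1$. Then $D^\mu$ embeds in $\St\ot X$, where $X=D^{\mu_1-e+1}\ot D^{\mu_2}\ot\cdots$, and the quotient has a Weyl filtration. The coevaluation $F\to\St\ot\St$ becomes a split injection when tensored with $\St$. So the composite
\[\Gamma(Y\ot D^\mu)\to\Gamma(Y\ot\St\ot X)\to\Psi(\St\ot X)\]
is injective. It factors through the map $\Gamma(Y\ot D^\mu)\to\Psi(D^\mu)$ induced by coevaluation, which is therefore injective as well. Thus $\hd(\mu;Y)\leq\dim\Lambda$, where $\Lambda$ is the joint kernel of the $E_d^{(t)}$ on $\Psi(D^\mu)$.

Let $l\geq0$ be maximal such that $\mu_d\equiv-2$ and $\mu_{d+1}\geq e-1$ for all $d\leq l$. We impose $E_1,E_2,\dots$ in turn. At each stage the restricted map takes values in a tensor product whose inclusion in $D^{\nu(d,1)}$ is pure, so its vanishing may be tested there. By Lemma~\ref{pure}(1), the first $l$ factors are replaced by the modules $\bD^{\sigma_d}$, where $\sigma_d=\sigma(\mu_d)$.

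If $\mu_{l+2}\leq e-2$, put $g=l$ and $Z=D^{\mu_{l+1}}\ot Z_0$, where $Z_0$ is formed from $\mu_{l+2},\mu_{l+3},\dots$. Otherwise $(\mu_{l+1},\mu_{l+2})$ is long and $\rho(\mu_{l+1})>0$. In that case put $g=l+1$ and $Z=D^{\rho(\mu_{l+1})+\mu_{l+2}+\mu_{l+3}+\cdots}$, and apply both parts of Lemma~\ref{pure}. In either case
\[\Lambda\subseteq\Psi(\bD^{\sigma_1}\ot\dots\ot\bD^{\sigma_g}\ot Z),\]
where $Z$ has a Weyl filtration and $\dim Z\leq e2^e(n+1)$.

For $d<g$ we have $\rho(\mu_d)=0$. So \eqref{Et} and the $q$-Lucas formula show that $E_d^{(et)}$ acts on this tensor product as $\bar E_d^{(t)}$, for $1\leq t\leq\sigma_{d+1}$. Again the inclusion of the target is pure.

By (G4), the component of $Y\ot\St\ot Z$ in the blocks of weights $m\equiv-1$ has the form $\St\ot\bar Y$. Here $\bar Y$ is a $\bar G$-module with a Weyl filtration, and $\dim\bar Y\leq\dim Y\dim Z$. The other components remain outside these blocks when tensored with a $\bar G$-module $X$, by Steinberg's tensor product theorem. Therefore
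\[\Psi(X\ot Z)\cong\bigoplus_i\Hom_G(Y\ot\St\ot Z\ot X,\,\St\ot{\det}^i)^*\cong\bar\Gamma(\bar Y\ot X),\]
naturally in $X$, where $\bar\Gamma$ is the functor $\Gamma$ for $q=1$. Since $(\sigma_1,\dots,\sigma_g)$ is a partition of size at most $n/e$, we obtain $\dim\Lambda\leq B_1(\lfloor n/e\rfloor)\dim\bar Y$. The proposition follows.
\end{proof}

When $q=1$ we have $e=p$, so Proposition~\ref{descent} can be iterated. This gives
\[\log_pB_q(n)\leq\sum_{0\leq i\leq\log_pn}(\log_pn-i)+O(\log n)=\tfrac12(\log_pn)^2+O(\log n).\]
Since $\hd_2(n)\leq(n+1)B_q(n)$, the proof of Theorem~\ref{growth} is complete. \qed

\section{Dipper--James Specht modules}\label{DJSection}
Let $S(\la)$ be the Specht module of Dipper and James, which is the dual of $S^\la$. Writing $\la'$ for the conjugate partition, we have
\[\Hom_\h(S(\la),S(\mu))\cong\Hom_\h(S^\mu,S^\la)\cong\Hom_\h(S^{\la'},S^{\mu'});\]
see \cite[Section 4]{Lyle}. So under $(\dagger)$, Theorem~\ref{main} also determines the homomorphisms from a two-row module $S(\la)$ to an arbitrary $S(\mu)$, and from a two-column module $S^{\la'}$ to an arbitrary $S^{\mu'}$. Taking $q=1$, this applies to the Specht modules of $F\sym_n$ whenever $p$ is odd and $n<p^2$. On the other hand, for each fixed prime $p$, Theorem~\ref{growth} shows that the dimensions of the spaces $\Hom_{F\sym_n}(S(\la),S(\mu))$ with $\ell(\la)\leq2$ are not bounded by any polynomial in $n$.

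\end{document}
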